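\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[4]

\title{\bf\Large The asymptotic threshold for the maximum critically $t$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(k,t)$ be the largest size of a $t$-intersecting $k$-uniform hypergraph with no $t$-transversal of fewer than $k$ vertices, and write $d=k-t$. Frankl conjectured that $m(k,k-d)=\binom{k+d}{d}$ once $k>cd^2$, and Lu, Lu, Wang and Wu proved this with $c=30$. We show that the threshold for this identity is
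\[
d^2/e-d^{3/2+o(1)},
\]
so that the best constant for large $d$ is $1/e$. More generally, $m(k,k-d)=\max\{\binom{k+d}{d},\,d^d\exp(-d^{1/2+o(1)})\}$ uniformly for all $k>d$. We also prove by elementary means that $k\ge5d^2$ suffices for every $d$. The main proof combines a branching argument with spread approximations, and uses the bounds of Zakharov and of Frankl, Wang, Yang and Zhang for the case $t=1$.
\end{abstract}

\section{Introduction}

Many questions in extremal set theory ask how large a hypergraph can be when its edges are required to overlap. If the number of vertices is unrestricted, one must first exclude hypergraphs whose overlaps are all accounted for by a small set of vertices. This paper deals with the strongest condition of that kind.

Fix integers $k>t\ge1$ and write $d=k-t$. A \emph{$k$-graph} is a finite family of $k$-element sets, called edges. A $k$-graph $\F$ is \emph{$t$-intersecting} if any two edges share at least $t$ vertices. A \emph{$t$-transversal} of $\F$ is a set that has at least $t$ vertices in every edge, and $\tau_t(\F)$ is the least size of such a set. For $t=1$ we drop $t$ from the notation. The edges of a $t$-intersecting $k$-graph are themselves $t$-transversals, so $\tau_t(\F)\le k$. We call $\F$ \emph{critical} if it is $t$-intersecting and $\tau_t(\F)=k$, and we denote the largest size of a critical $k$-graph by $m(k,t)$.

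The basic example is the complete $k$-graph $\binom Yk$ with $|Y|=k+d$. Two of its edges share at least $k-d$ vertices, and each $(k-1)$-subset of $Y$ meets some edge in only $t-1$ vertices. Therefore
\begin{equation}\label{eq:complete}
m(k,k-d)\ge\binom{k+d}{d}.
\end{equation}

The case $t=1$ is a classical problem of Erd\H os and Lov\'asz \cite{EL}, who showed that $\lfloor(e-1)k!\rfloor\le m(k,1)\le k^k$. The lower bound was raised by Frankl, Ota and Tokushige \cite{FOT}, and the upper bound was lowered in \cite{Tuza,AR,Frankl2019}, among others. Work of Zakharov \cite{Zakharov} and a recent construction of Frankl, Wang, Yang and Zhang \cite{FWYZ} now give $m(k,1)=k^k\exp(-k^{1/2+o(1)})$.

At the other end of the range, Frankl \cite{FranklCritical} proved that \eqref{eq:complete} is an equality for $d\le2$ and for $k\ge d^4$. He expected much more to be true.

\begin{conjecture}[Frankl \cite{FranklCritical}]\label{conj}
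For some absolute constant $c$, equality holds in \eqref{eq:complete} whenever $k>cd^2$.
\end{conjecture}

The conjecture was settled by the following theorem.

\begin{theorem}[Lu, Lu, Wang and Wu \cite{LLWW}]\label{thm:LLWW}
If $d\ge1$ and $k\ge30d^2$, then $m(k,k-d)=\binom{k+d}{d}$, and the complete $k$-graph on $k+d$ vertices is the only extremal hypergraph.
\end{theorem}

Its authors asked for the true threshold, that is, for the least integer $k_0(d)>d$ such that \eqref{eq:complete} is an equality for all $k\ge k_0(d)$. Our main result gives the leading term of $k_0(d)$ and the exponent of the second term. All logarithms are natural.

\begin{theorem}\label{thm:main}
Let $0<\eps<1/2$ and let $d\ge d_0(\eps)$.
\begin{enumerate}[(1).]
\item If $k\ge d^2/e-d^{3/2-\eps}$, then $m(k,k-d)=\binom{k+d}{d}$, and the complete $k$-graph on $k+d$ vertices is the only extremal hypergraph.
\item If $d<k\le d^2/e-20d^{3/2}\sqrt{\log d}$, then $m(k,k-d)>\binom{k+d}{d}$.
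\end{enumerate}
In particular, $k_0(d)=d^2/e-d^{3/2+o(1)}$.
\end{theorem}

Thus, for large $d$, Conjecture \ref{conj} holds with $c=1/e$ and with no smaller constant. Theorem \ref{thm:main} follows from an estimate that covers every $k$.

\begin{theorem}\label{thm:all}
Let $0<\eps<1/2$, $d\ge d_0(\eps)$ and $k>d$. Then
\[
\max\left\{\binom{k+d}{d},\,d^de^{-51\sqrt{d\log d}}\right\}\le m(k,k-d)\le\max\left\{\binom{k+d}{d},\,d^de^{-d^{1/2-\eps}}\right\}.
\]
A critical $k$-graph that attains the upper bound is the complete $k$-graph on $k+d$ vertices.
\end{theorem}

The lower bound here is a short deduction from \cite{FWYZ}; our contribution is the upper bound. We do not compute $d_0(\eps)$, so we also give a range that improves Theorem \ref{thm:LLWW} for each individual $d$.

\begin{theorem}\label{thm:explicit}
If $d\ge1$ and $k\ge5d^2$, then $m(k,k-d)=\binom{k+d}{d}$, and the complete $k$-graph on $k+d$ vertices is the only extremal hypergraph.
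\end{theorem}

\begin{remark}
Theorem \ref{thm:main}(1) does need $d$ to be large: we have $4>3^2/e$, while $m(4,1)\ge42>\binom73$ by \cite{FOT}. The precise integer $k_0(d)$ is not determined here. The window left by Theorem \ref{thm:main} corresponds to the gap between the known bounds for $m(d+1,1)$. We do not know whether $m(k,k-d)=\max\{\binom{k+d}{d},m(d+1,1)\}$ always holds; Theorem \ref{thm:all} proves it up to a factor $\exp(d^{1/2+o(1)})$.
\end{remark}

Section \ref{sec2} states the results that we quote and sets up a decomposition of a critical hypergraph around an arbitrary set. Theorems \ref{thm:main} and \ref{thm:all} are proved in Section \ref{sec3}. Section \ref{sec4}, which uses none of the quoted results, proves Theorem \ref{thm:explicit}.

\section{Preliminaries}\label{sec2}

\subsection{Spread families and transversals}

\begin{definition}
A nonempty uniform hypergraph $\A$ is $r$-spread if every set $S$ is contained in at most $r^{-|S|}|\A|$ members of $\A$.
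\end{definition}

We use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} in the following standard form; see also \cite{FKNP,KZ}.

\begin{theorem}[Spread lemma]\label{thm:spread}
There is an absolute constant $C$ with the following property. Let $\A$ be an $r$-spread $m$-graph with $r\ge C\log(m+2)$, and let $W$ contain each vertex independently with probability $1/2$. Then $W$ contains a member of $\A$ with probability greater than $1/2$.
\end{theorem}

We also need the two results behind the present bounds for $t=1$.

\begin{theorem}[Zakharov \cite{Zakharov}]\label{thm:Z}
For $\eta>0$ and $n>n_0(\eta)$, every intersecting $n$-graph $\A$ satisfies
\[
\sum_T n^{-|T|}\le\exp\left(1-\frac{\tau(\A)^{3/2-\eta}}{n}\right),
\]
where $T$ runs over the inclusion-minimal transversals of $\A$ of size at most $n$.
\end{theorem}

\begin{theorem}[Frankl, Wang, Yang and Zhang \cite{FWYZ}]\label{thm:FWYZ}
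If $\log n\ge32$, then $m(n,1)\ge n^n\exp(-50\sqrt{n\log n})$.
\end{theorem}

The following simple observation links the case $t=1$ to the general one.

\begin{lemma}\label{lem:pad}
Adding one new vertex to all edges of a critical $k$-graph gives a critical $(k+1)$-graph with the same value of $d$. Hence $m(k,k-d)\ge m(d+1,1)$ for all $k>d$.
\end{lemma}

\begin{proof}
The new hypergraph is $(t+1)$-intersecting. Let $T$ be one of its $(t+1)$-transversals. Delete the new vertex from $T$ if it is present, and delete an arbitrary vertex otherwise. What remains is a $t$-transversal of the old hypergraph, so $|T|\ge k+1$.
\end{proof}

\subsection{Decomposition around a center}

From now on $\F$ is a critical $k$-graph. The proofs in \cite{FranklCritical,LLWW} classify the edges by their position relative to one fixed edge. We replace that edge by an arbitrary finite set, which will move during the argument.

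The \emph{distance} between two sets is the size of their symmetric difference. As $\F$ is $t$-intersecting,
\begin{equation}\label{eq:diam}
|G\setminus F|\le d\quad\text{and}\quad|F\sd G|\le2d\qquad(F,G\in\F).
\end{equation}
For a set $Y$, put $\rho(Y)=\max_{G\in\F}|G\setminus Y|$. Criticality says that
\begin{equation}\label{eq:crit}
\rho(Y)\ge d+1\qquad\text{if }|Y|<k.
\end{equation}
Applying this to a $(k-1)$-subset of a larger set gives
\begin{equation}\label{eq:crit2}
\rho(Y)\ge d+k-|Y|\qquad\text{if }|Y|\ge k.
\end{equation}
For integers $a,b\ge0$ and a set $Y$ with $|Y|=k+a-b$, define
\[
\F(Y;a,b)=\{F\in\F:|Y\setminus F|=a,\ |F\setminus Y|=b\},\qquad f(a,b)=\max_Y|\F(Y;a,b)|.
\]
Since $\F$ is uniform, $\F(Y;a,b)$ consists of all the edges at distance $a+b$ from $Y$. Finally, let $\psi(a)=\binom{k+a}{a}$. Since $\psi(i-1)/\psi(i)=i/(k+i)$, we have
\begin{equation}\label{eq:psi}
\psi(a)\le\left(\frac d{k+d}\right)^{a'-a}\psi(a')\qquad(0\le a\le a'\le d).
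\end{equation}

The next two lemmas are forms of the branching argument of Erd\H os and Lov\'asz \cite{EL}. The first plays the role that pseudo-sunflowers play in \cite{FranklCritical,LLWW}.

\begin{lemma}\label{lem:link}
Let $|T|=k-b$ with $b\ge0$, and let $Y$ be any set. At most $\min\{\rho(Y),d+1\}^b$ edges $F$ satisfy $T\subseteq F$ and $(F\setminus T)\cap Y=\emptyset$. Consequently,
\begin{equation}\label{eq:basic}
f(0,b)\le(d+1)^b\qquad\text{and}\qquad|\F(Y;a,b)|\le\psi(a)\rho(Y)^b.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=0$ being clear. For $b\ge1$, \eqref{eq:crit} gives an edge $G$ and a $(d+1)$-set $D\subseteq G\setminus T$. By \eqref{eq:diam}, each edge being counted contains a vertex of $D$, and this vertex lies outside $Y$. There are at most $\min\{\rho(Y),d+1\}$ such vertices. Add each in turn to $T$ and apply the induction hypothesis.

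For \eqref{eq:basic}, take $T=F\cap Y$, which can be chosen in $\binom{k+a-b}{a}\le\psi(a)$ ways.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $|Y|=k+a-b$ with $a,b\ge0$, and put $u=\rho(Y)+a-d$. Let $G$ be an edge with $|G\setminus Y|=\rho(Y)$. Then
\[
u\ge\min\{a+1,b\},\qquad|G\sd Y|=2d+2u-a-b,
\]
and $|(F\sd Y)\cap(G\sd Y)|\ge u$ for every $F\in\F(Y;a,b)$.
\end{lemma}

\begin{proof}
If $a<b$, then \eqref{eq:crit} gives $u\ge a+1$. If $a\ge b$, then \eqref{eq:crit2} gives $u\ge b$. Next, $|G\setminus Y|=d+u-a$ and $|Y\setminus G|=|G\setminus Y|+a-b=d+u-b$, which gives the size of $G\sd Y$. The last statement follows from
\[
2d\ge|F\sd G|=(a+b)+(2d+2u-a-b)-2|(F\sd Y)\cap(G\sd Y)|.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec3}

Fix $0<\eps<1/2$. Throughout this section $d$ is sufficiently large in terms of $\eps$ alone. In Lemmas \ref{lem:outside}--\ref{lem:peel} we assume that $k\ge d^2/4$. Set
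\begin{gather*}
M=\binom{k+d}{d},\qquad\Lambda=\max\left\{M,\,d^de^{-d^{1/2-\eps}}\right\},\qquad L=d^de^{-d^{1/2-\eps/2}},\\
\theta=8/d,\qquad r=d^{1/4}.
\end{gather*}
By \eqref{eq:psi},
\begin{equation}\label{eq:psiM}
\psi(a)\le M(\theta/2)^{d-a}\qquad(0\le a\le d).
\end{equation}

\smallskip
\textbf{First, we count the edges at a given distance from one center.}
\smallskip

We begin with edges that contain the center.

\begin{lemma}\label{lem:outside}
For $0\le b\le d$ we have $f(0,b)\le L\left(\frac4{3d}\right)^{d-b}$.
\end{lemma}

\begin{proof}
The claimed bound equals $d^b(4/3)^{d-b}\exp(-d^{1/2-\eps/2})$. For $b\le d/2$ it follows from $f(0,b)\le(d+1)^b\le ed^b$. We continue by induction on $b$. Let $b>d/2$, and let $Y$ be a $(k-b)$-set with $\F(Y;0,b)\ne\emptyset$. By \eqref{eq:crit}, $\rho(Y)\ge d+1$.

Suppose that $\rho(Y)\ge d+2$. Then some edge has a $(d+2)$-subset $D$ disjoint from $Y$, and every edge contains at least two vertices of $D$. Hence
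\[
|\F(Y;0,b)|\le\binom{d+2}2f(0,b-2).
\]
This suffices, because $\binom{d+2}2\left(\frac4{3d}\right)^2\le1$.

Suppose now that $\rho(Y)=d+1$, and consider the $(d+1)$-graph
\[
\A=\{G\setminus Y:G\in\F,\ |G\setminus Y|=d+1\}.
\]
By \eqref{eq:diam}, $F\setminus Y$ meets every member of $\A$, for each $F\in\F$. In particular, $\A$ is intersecting. If $|S|<b$, then \eqref{eq:crit} gives an edge $G$ with $|G\setminus(Y\cup S)|\ge d+1$, and $G\setminus Y$ is then a member of $\A$ disjoint from $S$. So $\tau(\A)=b$, and the sets $F\setminus Y$ with $F\in\F(Y;0,b)$ are distinct minimum transversals of $\A$. Theorem \ref{thm:Z} with $\eta=\eps/4$ yields
\[
|\F(Y;0,b)|\le(d+1)^b\exp\left(1-\frac{(d/2)^{3/2-\eps/4}}{d+1}\right)\le d^b\exp\left(-d^{1/2-\eps/2}\right).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sphere}
If $a+b\le d$, then $f(a,b)\le\Lambda\theta^{d-a-b}$. If in addition $b\ge1$, then $f(a,b)\le\frac12\Lambda\theta^{d-a-b}$.
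\end{lemma}

\begin{proof}
Let $\Phi$ be the least number such that $f(a,b)\le\Phi\theta^{d-a-b}$ whenever $a+b\le d$. By \eqref{eq:basic} and \eqref{eq:psiM}, $f(a,0)\le\Lambda\theta^{d-a}$. We shall prove that
\begin{equation}\label{eq:goal}
f(a,b)\le\tfrac12\max\{\Phi,\Lambda\}\,\theta^{d-a-b}\qquad(b\ge1,\ a+b\le d).
\end{equation}
Together these bounds give $\Phi\le\max\{\Phi/2,\Lambda\}$. Hence $\Phi\le\Lambda$, and the lemma follows.

Let $b\ge1$ and $s=d-a-b\ge0$. Choose $Y$ with $|\F(Y;a,b)|=f(a,b)$, which we may assume to be positive, and take $u$ and $G$ from Lemma \ref{lem:branch}. Since $u\ge\min\{a+1,b\}$, one of the following cases occurs.

\emph{Case 1: $u\ge100$.} We have $u\le a+b\le d$, so $|G\sd Y|\le4d$. For each $F\in\F(Y;a,b)$, the set $F\sd Y$ contains a $u$-subset $S$ of $G\sd Y$, and $F$ is then at distance $d-s-u$ from $Y\sd S$. Therefore
\[
f(a,b)\le\binom{4d}u\Phi\theta^{s+u}\le\left(\frac{32e}u\right)^u\Phi\theta^s\le\tfrac12\Phi\theta^s.
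\]

\emph{Case 2: $u<100$ and $b<100$.} Here $\rho(Y)=s+b+u\le s+200$. By \eqref{eq:basic} and \eqref{eq:psiM},
\[
f(a,b)\le M(\theta/2)^{s+b}(s+200)^b\le M\theta^s\cdot\theta\cdot2^{-s}(s+200)^{100}\le\tfrac12M\theta^s.
\]
The last step holds because $2^{-s}(s+200)^{100}$ is bounded by an absolute constant and $\theta=8/d$.

\emph{Case 3: $a<100$.} Choosing $F\cap Y$ first and applying Lemma \ref{lem:outside}, we get
\[
f(a,b)\le\psi(a)f(0,b)\le\psi(a)L\theta^s.
\]
If $k\le d^3$, then $\psi(a)L\le d^{300}L\le\Lambda/2$. If $k>d^3$, then \eqref{eq:psi} gives $\psi(a)L\le Md^{-2(d-a)}d^d\le M/2$.

In each case \eqref{eq:goal} holds.
\end{proof}

\smallskip
\textbf{Next, we show that one center accounts for almost all edges.}
\smallskip

This step adapts the spread approximation and peeling method of Kupavskii and Zakharov \cite{KZ} to symmetric differences.

\begin{definition}
Let $0\le m\le3d$. A nonempty family $\cH\subseteq\F$ is a cluster with center $Y$ and radius $m$ if $\{F\sd Y:F\in\cH\}$ is $m$-uniform and $r$-spread.
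\end{definition}

\begin{lemma}\label{lem:clusters}
Two clusters with centers $Y,Y'$ and radii $m,m'$ satisfy
\[
m+m'+\tfrac23|Y\sd Y'|\le2d.
\]
In particular, every cluster has radius at most $d$.
\end{lemma}

\begin{proof}
Let $\cH,\cH'$ be the clusters, and put $D=Y\sd Y'$. By spreadness, the sets $A=F\sd Y$ with $F\in\cH$ meet $D$ in at most $|D|/r$ vertices on average. So at least half of them satisfy $|A\cap D|\le2|D|/r$, and these form an $(r/2)$-spread family $\A$. Define $\A'$ in the same way from $\cH'$ and $Y'$.

We have $r/2\ge C\log(3d+2)$. By Theorem \ref{thm:spread}, with positive probability a uniformly random set of vertices contains some $A\in\A$ while its complement contains some $A'\in\A'$. Then $A\cap A'=\emptyset$. The edges $F=Y\sd A$ and $F'=Y'\sd A'$ satisfy $F\sd F'=(A\cup A')\sd D$, whence
\[
2d\ge m+m'+|D|-2|A\cap D|-2|A'\cap D|\ge m+m'+(1-8/r)|D|.
\]
As $r\ge24$, the inequality follows. For the last statement take the same cluster twice.
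\end{proof}

\begin{lemma}\label{lem:peel}
There are integers $a,b\ge0$ with $a+b=d$ and a set $Y$ of size $k+a-b$ such that
\[
|\F\setminus\F(Y;a,b)|\le32d^{-1/4}\Lambda.
\]
\end{lemma}

\begin{proof}
Put $\cR_0=\F$. For $s=0,1,\dots,d$ in turn, let $\F_s$ be the union of all clusters of radius $d-s$ contained in $\cR_s$, and put $\cR_{s+1}=\cR_s\setminus\F_s$. By Lemma \ref{lem:clusters} and induction,
\begin{equation}\label{eq:nocluster}
\cR_s\text{ contains no cluster of radius greater than }d-s.
\end{equation}
A single edge is a cluster of radius $0$, with itself as center. So $\F=\F_0\cup\dots\cup\F_d$.

By Lemma \ref{lem:clusters}, the centers of two clusters of radius $d-s$ are at distance at most $3s$. In particular, all clusters of radius $d$ have the same center. Thus $\F_0\subseteq\F(Y;a,b)$ for some $Y,a,b$ with $a+b=d$, and it remains to bound the other parts.

Let $s\ge1$ with $\F_s\ne\emptyset$, and let $Z$ be the center of one of the clusters forming $\F_s$. Every edge of $\F_s$ is within distance $(d-s)+3s=d+2s$ of $Z$. Fix $m\le d+2s$ such that
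\[
\cL=\{F\in\F_s:|F\sd Z|=m\}
\]
is nonempty. For a set $S$, write $\cL_S=\{F\in\cL:S\subseteq F\sd Z\}$, and choose $S$ to maximize $r^{|S|}|\cL_S|$. Then $|\cL|\le r^{|S|}|\cL_S|$, and $|\cL_{S\cup S'}|\le r^{-|S'|}|\cL_S|$ for all $S'$ disjoint from $S$. Since $F\sd(Z\sd S)=(F\sd Z)\setminus S$ for $F\in\cL_S$, the family $\cL_S$ is a cluster with center $Z\sd S$ and radius $m'=m-|S|$.

Now \eqref{eq:nocluster} gives $m'\le d-s$. By Lemma \ref{lem:sphere} and $r\theta<1$,
\[
|\cL|\le r^{m-m'}\Lambda\theta^{d-m'}=\Lambda r^{m-d}(r\theta)^{d-m'}\le\Lambda r^{m-d}(r\theta)^s.
\]
Summing over $m\le d+2s$ gives $|\F_s|\le2\Lambda(r^3\theta)^s$. Since $r^3\theta=8d^{-1/4}\le1/2$, we conclude that $\sum_{s\ge1}|\F_s|\le32d^{-1/4}\Lambda$.
\end{proof}

\smallskip
\textbf{Finally, we pass from the approximate structure to the exact bound.}
\smallskip

As in \cite{FranklCritical,LLWW}, the point is that one exceptional edge forbids more edges than all the exceptions can supply.

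\begin{proof}[Proof of Theorem \ref{thm:all}]
The lower bound follows from \eqref{eq:complete}, Lemma \ref{lem:pad} and Theorem \ref{thm:FWYZ} with $n=d+1$. For the remaining statements, we assume that $|\F|\ge\Lambda$ and show that $\F$ is the complete $k$-graph on $k+d$ vertices.

Suppose first that $k\ge d^2/4$, and take $Y,a,b$ from Lemma \ref{lem:peel}. Then $|\F(Y;a,b)|>\Lambda/2$, so Lemma \ref{lem:sphere} forces $b=0$. Thus $|Y|=k+d$, and at most $32d^{-1/4}\Lambda$ edges are not contained in $Y$.

Assume that some edge $G$ is not contained in $Y$. Then $Y\setminus G$ has a subset $D$ of size $d+1$, and by \eqref{eq:diam} no edge contains $D$. This excludes $\binom{k-1}{d}$ of the $k$-subsets of $Y$, and
\[
\frac1M\binom{k-1}d=\prod_{i=1}^d\left(1-\frac{d+1}{k+i}\right)\ge\left(1-\frac5d\right)^d\ge e^{-6}.
\]
Hence $|\F|\le(1-e^{-6})M+32d^{-1/4}\Lambda<\Lambda$, a contradiction. So $\F\subseteq\binom Yk$, and $|\F|\ge M$ gives $\F=\binom Yk$.

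Suppose next that $k<d^2/4$. Lemma \ref{lem:pad} turns $\F$ into a critical $k'$-graph of the same size and with the same $d$, where $k'=\lceil d^2/4\rceil$. We have
\[
\binom{k'+d}d\le\left(\frac{e(k'+d)}d\right)^d\le(0.7d)^d<d^de^{-d^{1/2-\eps}}\le|\F|.
\]
By the case already proved, the new hypergraph is complete on $k'+d$ vertices, which contradicts this inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\ge d^2/e-d^{3/2-\eps}$. From $d!\le e\sqrt d\,(d/e)^d$ we obtain
\[
\binom{k+d}d\ge\frac{k^d}{d!}\ge\frac{d^d}{e\sqrt d}\left(1-ed^{-1/2-\eps}\right)^d\ge d^de^{-d^{1/2-\eps/2}}.
\]
So (1) follows from Theorem \ref{thm:all} with $\eps/2$ in place of $\eps$.

In the range of (2) we have $k+d\le d^2/e-19d^{3/2}\sqrt{\log d}$. Since $19e>51$,
\[
\binom{k+d}d\le d^d\left(\frac{e(k+d)}{d^2}\right)^d\le d^de^{-19e\sqrt{d\log d}}<d^de^{-51\sqrt{d\log d}}.
\]
The lower bound in Theorem \ref{thm:all} now gives (2).
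\end{proof}

\section{An explicit range for every $d$}\label{sec4}

In this section $d\ge1$ is arbitrary and $k\ge5d^2$. Call a set $Y$ with $|Y|\ge k$ \emph{tight} if equality holds in \eqref{eq:crit2}. Every edge is tight, and a tight set has at most $k+d$ vertices. Fix a largest tight set $Y$, and write
\[
|Y|=k+h,\qquad g=d-h=\rho(Y).
\]
If $g=0$, then $\F\subseteq\binom Yk$ with $|Y|=k+d$. So Theorem \ref{thm:explicit} will follow once we show that $g\ge1$ implies $|\F|<\psi(d)$. Assume that $g\ge1$, and note that every edge $G$ satisfies
\begin{equation}\label{eq:gd}
|G\setminus Y|\le g,\qquad|Y\setminus G|\le d.
\end{equation}

\smallskip
\textbf{First, we branch along centers that lie between $Y$ and the edge.}
\smallskip

For $|Z|=k+a-b$, define
\[
\F^*(Z;a,b)=\{F\in\F(Z;a,b):Z\sd Y\subseteq F\sd Y\},\qquad f^*(a,b)=\max_Z|\F^*(Z;a,b)|,
\]
with $f^*(a,b)=0$ if $a<0$ or $b<0$. For $F\in\F^*(Z;a,b)$, the set $Z\setminus F$ lies inside $Y$, and the set $F\setminus Z$ is disjoint from $Y$. Lemma \ref{lem:link} with $T=F\cap Z$ therefore gives
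\begin{equation}\label{eq:starbasic}
f^*(a,b)\le\psi(a)g^b.
\end{equation}
We also claim that, for every integer $v$ with $0\le v\le\rho(Z)+a-d$,
\begin{equation}\label{eq:starrec}
|\F^*(Z;a,b)|\le\sum_{i+j=v}\binom gi\binom djf^*(a-j,b-i).
\end{equation}
Indeed, apply Lemma \ref{lem:branch} to $Z$ to obtain an edge $G$. For each $F\in\F^*(Z;a,b)$ there is a $v$-set $S\subseteq(F\sd Z)\cap(G\sd Z)$. Say $S$ has $i$ vertices outside $Z$ and $j$ inside $Z$. The former lie in $G\setminus Y$ and the latter in $Y\setminus G$, so by \eqref{eq:gd} there are at most $\binom gi\binom dj$ choices for $S$. Moreover, $F\in\F^*(Z\sd S;a-j,b-i)$. This proves \eqref{eq:starrec}.

For integers $x$ and $b$, put
\[
w(x,b)=\frac{f^*(h+x,b)}{\psi(h)d^xg^b}.
\]

\begin{lemma}\label{lem:w}
We have $w(x,b)\le1$ if $x\le0$ or $b\le0$. Furthermore, $w(1,1)\le2$, and $w(x,b)\le3$ for all $x,b$.
\end{lemma}

\begin{proof}
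For $x\le0$, the bound follows from \eqref{eq:starbasic} and \eqref{eq:psi}, since $d/(k+d)\le1/d$. For $b<0$ it is trivial.

Let $x\ge1$, $b\ge0$, $a=h+x$ and $|Z|=k+a-b$, and put $u=\rho(Z)+a-d$. Lemma \ref{lem:branch} gives $u\ge\min\{x+1,b\}$. If $x>b$, then $|Z|>|Y|$, so $Z$ is not tight and $u\ge b+1$. Hence \eqref{eq:starrec} yields
\begin{equation}\label{eq:wrec}
w(x,b)\le\sum_{i+j=v}\frac{w(x-j,b-i)}{i!\,j!},\qquad
v=\begin{cases}\min\{x,b\}+1&\text{if }x\ne b,\\ b&\text{if }x=b.\end{cases}
\end{equation}
For $b=0$ this reads $w(x,0)\le w(x-1,0)$, which proves the first statement. It then gives
\[
w(1,1)\le1+1=2,\qquad w(2,1)\le\tfrac12+1=\tfrac32,\qquad w(2,2)\le\tfrac12+2+\tfrac12=3.
\]
For the other pairs with $x,b\ge1$, apply \eqref{eq:wrec} and induction on $x+b$.
\begin{itemize}
\item If $x\ne b$ and $\min\{x,b\}=1$, then $v=2$. The first statement applies to two terms, with coefficients $\frac12$ and $1$. So $w(x,b)\le\frac12+1+\frac12\cdot3=3$.
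\item If $x\ne b$ and $\min\{x,b\}=2$, then $v=3$. The first statement applies to two terms, with coefficients $\frac16$ and $\frac12$. So $w(x,b)\le\frac16+\frac12+(\frac12+\frac16)\cdot3<3$.
\item If $x=b=3$, then $w(3,3)\le\frac16+\frac12w(2,1)+\frac12w(1,2)+\frac16\le\frac13+\frac34+\frac32<3$.
\item In all remaining cases $v\ge4$, so $w(x,b)\le3\cdot2^v/v!\le2$.\qedhere
\end{itemize}
\end{proof}

\smallskip
\textbf{Next, we sum over the layers around $Y$.}
\smallskip

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Each edge lies in $\F^*(Y;h+b,b)$ for some $0\le b\le g$. Apply \eqref{eq:starrec} to this family with $v=b$, which is allowed since $\rho(Y)+h+b-d=b$. We obtain
\[
|\F|\le\sum_{i+j\le g}\binom gi\binom djf^*(h+i,j)\le\psi(h)\Sigma,
\qquad\Sigma=\sum_{i+j\le g}\binom gi\frac{g^j}{j!}\,d^{i+j}w(i,j).
\]
By \eqref{eq:psi}, $\psi(d)\ge(5d)^g\psi(h)$. So it is enough to prove that $\Sigma<(5d)^g$.

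Lemma \ref{lem:w} gives $\Sigma\le1+2d<5d$ for $g=1$, and $\Sigma\le1+4d+11d^2<25d^2$ for $g=2$. Now let $g\ge3$, so that also $d\ge3$. For $\mu\ge2$ and $j\ge0$, the binomial theorem and the inequality $2^\ell/\ell!\le2$ give
\[
\frac{\mu^j}{j!}=\sum_{\ell=0}^j\frac{2^\ell}{\ell!}\cdot\frac{(\mu-2)^{j-\ell}}{(j-\ell)!}\le2e^{\mu-2}.
\]
Taking $\mu=2g/3$, we find that for each $b$,
\[
\sum_{i+j=b}\binom gi\frac{g^j}{j!}
=\left(\frac32\right)^b\sum_{i+j=b}\binom gi\left(\frac23\right)^i\frac{\mu^j}{j!}
\le\frac2{e^2}\left(\frac53e^{2/3}\right)^g\left(\frac32\right)^b.
\]
Also $\sum_{b=0}^g(3d/2)^b\le\frac97(3d/2)^g$, because $d\ge3$. Using $w\le3$, we conclude that
\[
\Sigma\le\frac{54}{7e^2}\left(\frac52e^{2/3}d\right)^g<1.05\,(4.87d)^g\le1.05\cdot0.974^3\,(5d)^g<(5d)^g.\qedhere
\]
\end{proof}

\end{document}
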